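\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qed}{\hfill $\blacksquare$ \bigskip}
\newcommand{\pf}{\noindent{\em Proof }}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}

\title{The universal groups of model sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compute the universal group of the point-set semigroup of an arbitrary model set and characterise the groups which occur. For Euclidean internal space it is the direct product of the lattice with a group determined by the parallelograms in the acceptance domain. The second factor can contain every finitely presented group, and its triviality is undecidable. We also prove that every Meyer set has a finitely presented universal group, and answer a question of Kellendonk and Lawson on Lagarias' hierarchy.
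\end{abstract}

\section{Introduction}

A point-set $\D$ in $\RR^d$, for instance the set of atomic positions in a quasicrystal, has two groups attached to it. The first is the subgroup $H_\D$ of $\RR^d$ generated by the difference vectors. The second, $G_\D$, was introduced by Kellendonk and Lawson \cite{KL} as the universal group of an inverse semigroup built from the finite patterns of $\D$. It too is generated by the difference vectors, but it records the sum of two of them only when they can be laid end to end inside $\D$. Thus $H_\D$ is a quotient of $G_\D$, and our aim is to find out how much larger $G_\D$ can be.

The main theorem of \cite{KL}, Theorem~3.4.5, gives a sufficient condition for the two groups of a model set to agree. The internal group $H$ must be connected and simply connected, and the acceptance domain $K$ must contain an open path-connected set $V$ with $0\in V\subseteq K\subseteq V+V$. In effect, this confines $H$ to be $\RR^n$. The proof rests on a theorem of Macbeath \cite{Macbeath}. An example with a disconnected domain shows that the groups need not agree in general, but $G_\D$ is not computed there. We know of no later improvement of these results.

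Here we remove all of these hypotheses and give an explicit finite presentation for every model set. When $H=\RR^n$ it takes the form
$$G_\D\cong\Z^{d+n}\times W_K^+ .$$
The group $W_K$ is generated by one involution for each of finitely many pieces of $K$, with one relation of length four for every four pieces which support a parallelogram, and $W_K^+$ is its subgroup of even words. So $G_\D\cong H_\D$ if and only if $W_K^+$ is trivial. We call a group with a finite presentation of this shape \emph{quadrilateral}.

We then prove the converse: in any fixed cut-and-projection scheme with $H=\RR^n$, $n\geq1$, every quadrilateral group arises from a finite union of cubes. It follows that $G_\D$ can contain all finitely presented groups, and that no algorithm decides from the acceptance domain whether $G_\D\cong H_\D$. The sufficient condition of \cite{KL} therefore cannot be completed to an effective criterion. We also characterise the groups which occur when $H$ is arbitrary. They turn out to be the same for model sets, for repetitive Delone sets of finite local complexity, and for periodic sets.

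Kellendonk and Lawson observed that finite generation of $G_\D$ lies between two levels of Lagarias' hierarchy of Delone sets \cite{Lagarias}, and asked whether it defines a new level. We show that it does. We also show that $G_\D$ is finitely presented for every Meyer set, but not for every set of finite local complexity.

Our starting point is a description of $G_\D$ by point reflections. Its commutative counterpart is well known: the abelianisation of $G_\D$ is, up to a factor $\Z$, the universal ambient group of additive combinatorics \cite{KonyaginLev,TaoVu}. As in \cite{KL}, the passage from small difference vectors to large ones is a local-to-global argument of Macbeath's type.

The main results are Theorems~\ref{thm:general} and~\ref{thm:euclid} of Section~3, which compute $G_\D$, and Theorems~\ref{thm:realise} and~\ref{thm:classify} of Section~5, which say what it can be. Section~4 deals with Lagarias' hierarchy. The algebra we need is collected in Section~2.

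\section{Background}

\subsection{Quadrilateral groups}

For a non-empty set $I$ and a subset $\R\subseteq I^4$ put
$$W(I,\R)=\langle\, r_i\ (i\in I)\mid r_i^2=1,\ \ r_ir_jr_kr_l=1\ \ ((i,j,k,l)\in\R)\,\rangle .$$
If $I$ is finite we call this a \emph{quadrilateral group}. The relators have even length, so each element of $W=W(I,\R)$ is even or odd. The even elements form a subgroup $W^+$ of index two. In particular, $W^+$ is finitely generated or finitely presented exactly when $W$ is. All our isomorphisms between such groups will preserve parity.

The quadruples $(i,i,k,k)$ and $(i,k,k,i)$ are called \emph{degenerate}. Let $\overline\R$ consist of the degenerate quadruples and of those obtained from members of $\R$ by cyclic permutations and reversal. Then $r_ir_jr_kr_l=1$ for every $(i,j,k,l)\in\overline\R$. Note that the relation belonging to $(i,j,j,j)$ says that $r_i=r_j$.

We say that $r$ \emph{inverts} $g$ if $rgr^{-1}=g^{-1}$. The elements of $W^+$ which are inverted by every odd element form a central subgroup $Z^-(W)$ of $W^+$. Membership can be tested on any generating set of $W$ consisting of odd elements. If $z_t\in Z^-(W)$ and the $\rho_t$ are odd involutions, then the $z_t\rho_t$ are involutions and
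\begin{equation}\label{eq:four}
(z_1\rho_1)(z_2\rho_2)(z_3\rho_3)(z_4\rho_4)=z_1z_2^{-1}z_3z_4^{-1}\,\rho_1\rho_2\rho_3\rho_4 .
\end{equation}

By a \emph{conjugation relation} we mean one of the form $wr_iw^{-1}=r_j$, where $w$ is a word in the generators.

\begin{lemma}\label{lem:conj}
A group presented by finitely many involutions and finitely many conjugation relations is quadrilateral. A quadrilateral presentation can be found effectively.
\end{lemma}
\pf Given a relation $wr_iw^{-1}=r_j$ with $w=r_{k_m}\cdots r_{k_1}$, put $u_0=r_i$ and introduce involutions $u_1,\dots,u_m$. Replace the relation by $u_tr_{k_t}u_{t-1}r_{k_t}=1$ for $1\le t\le m$, together with $u_mr_jr_jr_j=1$. \qed

For example, Coxeter groups of finite rank are quadrilateral. On the other hand, $W^+$ always has a generating set inverted by an automorphism, namely the elements $r_ir_j$ with $j$ fixed. Part (i) below says that, up to central extensions, this is the only restriction. The device in its proof is familiar from Wirtinger presentations \cite{Simon}.

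\begin{proposition}\label{prop:wild}
\mbox{}
\begin{description}
\item[{\rm (i)}] Let $J$ be a finitely presented group with a generating set inverted by an automorphism. Then there is a quadrilateral group $W$ such that $W^+$ is a central extension of $J$.
\item[{\rm (ii)}] There is a quadrilateral group $W$ such that every finitely presented group embeds in $W^+$.
\item[{\rm (iii)}] No algorithm decides, given finite $I$ and $\R$, whether $W(I,\R)^+$ is trivial.
\end{description}
\end{proposition}
\pf Suppose that $\widehat J$ is presented by involutions $s_1,\dots,s_m$, finitely many conjugation relations, and finitely many further relators $u$ of even length. Replace each relation $u=1$ by the relations $us_iu^{-1}=s_i$ for $1\le i\le m$. By Lemma~\ref{lem:conj} the resulting group $W$ is quadrilateral. The words $u$ generate a central subgroup of $W$ with quotient $\widehat J$.

(i) We may assume that the generating set is finite and contains $1$. Let $\theta$ be the automorphism. Then $\widehat J=J\rtimes\Z/2$ is generated by the involutions $t\theta$, where $t$ runs through the generating set. All relators have even length, so the construction applies.

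(ii), (iii) Let $J$ be finitely presented and perfect, and let $\widehat J=(J\times J)\rtimes\langle\theta\rangle$, where the involution $\theta$ interchanges the factors. Killing $\theta$ leaves the abelianisation of $J$, which is trivial. Hence $\widehat J$ is generated by finitely many conjugates of $\theta$. It therefore has a presentation of the above form whose conjugation relations make every $s_i$ conjugate to $s_1$. Such a presentation can be found by enumerating Tietze transformations. Since $J\times J$ is the only subgroup of index two in $\widehat J$, the group $W^+$ is a central extension of $J\times J$.

If $J=1$ then $W$ is cyclic modulo its centre, and so abelian. Then all the $s_i$ are equal and $W^+=1$. Thus $W^+=1$ if and only if $J=1$. Triviality of finitely presented groups is undecidable \cite{Rabin}. It remains so for perfect groups, because abelianisations are computable. This proves (iii).

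For (ii), take for $J$ a finitely presented acyclic group in which all finitely presented groups embed \cite{BDM,Bridson}. Since $H_1(J)=H_2(J)=0$, every central extension of $J$ splits. So $J\times1$ lifts to $W^+$. \qed

\subsection{Universal groups and point reflections}

Let $\D\subseteq\RR^d$ be non-empty. By \cite[Propositions~2.2.3 and~3.1.2]{KL}, the universal group of the point-set semigroup of $\D$ is
$$G_\D=\langle\,[v]\ (v\in\D-\D)\mid [x-y][y-z]=[x-z]\ \ (x,y,z\in\D)\,\rangle .$$
This is all that we need to know about the semigroup. We write $\varphi\colon G_\D\to H_\D$ for the epimorphism $[v]\mapsto v$. If $H_\D$ is finitely generated then its surjective endomorphisms are injective, so $G_\D\cong H_\D$ only if $\varphi$ is an isomorphism.

A \emph{parallelogram} in $\D$ is a quadruple $(x,y,z,w)\in\D^4$ with $x-y+z-w=0$. The points need not be distinct. Let $W_\D=W(\D,\R)$, where $\R$ is the set of all parallelograms. Its defining relations are satisfied by the reflections of $\RR^d$ in the points of $\D$.

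\begin{proposition}\label{prop:reflect}
The map $[x-y]\mapsto r_xr_y$ is an isomorphism from $G_\D$ onto $W_\D^+$.
\end{proposition}
\pf The map is clearly a well-defined epimorphism. We construct a left inverse. Fix $o\in\D$ and put $\theta[x-y]=[o-x][y-o]$. If $x-y=x'-y'$ then $x'-x=y'-y$, so
$$[x'-o][o-x]=[y'-o][o-y].$$
This rearranges to $[o-x][y-o]=[o-x'][y'-o]$. Thus $\theta$ is well defined on generators, and it visibly respects the relations. It inverts the elements $[x-o]$, which generate $G_\D$, so we can form the semidirect product of $G_\D$ with a group $\langle\theta\rangle$ of order two. In this group the elements $s_x=[x-o]\theta$ are involutions and $s_xs_y=[x-y]$. Hence $r_x\mapsto s_x$ defines a homomorphism on $W_\D$ which sends $r_xr_y$ to $[x-y]$. \qed

We identify $G_\D$ with $W_\D^+$ from now on. Since $r_x$ inverts both $r_yr_x$ and $r_xr_y$, we have the following.

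\begin{lemma}\label{lem:invert}
If $x\in\D$, and $x+v\in\D$ or $x-v\in\D$, then $r_x$ inverts $[v]$. \qed
\end{lemma}

\subsection{An extension lemma}

The next result takes the place of Macbeath's theorem.

\begin{lemma}\label{lem:extend}
Let $A$ be an abelian group, let $\ell\colon A\to\RR^n$ be a homomorphism with dense image, and put $A_\epsilon=\{a\in A\colon|\ell(a)|<\epsilon\}$, where $\epsilon>0$. Then $A_\epsilon$ generates $A$. If $f$ maps $A_\epsilon$ to an abelian group, and $f(a+b)=f(a)f(b)$ whenever $a,b,a+b\in A_\epsilon$, then $f$ extends to a homomorphism on $A$.
\end{lemma}
\pf By density, for any $m\geq1$ each $a\in A$ can be written as $mb+c$ with $\ell(c)$ arbitrarily small. Taking $m$ large shows that $A_\epsilon$ generates $A$.

Since $f(-a)=f(a)^{-1}$, it remains to show that $\prod f(a_i)=1$ whenever $a_1+\dots+a_m=0$ with $a_i\in A_\epsilon$. Write $a_i=mb_i+c_i$, with $\ell(c_i)$ so small that $b_i,c_i\in A_{\epsilon/m}$. Then $f(a_i)=f(b_i)^mf(c_i)$. Put $b=\sum b_i$ and $c=\sum c_i$. All partial sums of these two sums lie in $A_\epsilon$. So do $b,2b,\dots,mb$, because $mb=-c$. Hence
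$$\prod f(a_i)=f(b)^mf(c)=f(-c)f(c)=1,$$
as required. \qed

\section{Model sets}

Let $H$ be a locally compact abelian group and $\Lambda$ a discrete cocompact subgroup of $\RR^d\times H$. We assume that $\Lambda$ projects injectively onto a subgroup $L$ of $\RR^d$, so that $\Lambda=\{(x,x^*)\colon x\in L\}$, and that $L^*$ is dense in $H$. An \emph{acceptance domain} is a non-empty relatively compact set $K\subseteq H$ which is contained in the closure of its interior. The corresponding \emph{model set} is
$$\D=\{x\in L\colon x^*\in K\}.$$
These requirements are implied by the standing assumptions (i)--(iv) of \cite[Section~3.4]{KL}. The set $\D$ is relatively dense and $\D-\D$ is uniformly discrete \cite{Moody}. Observe that the points of $\D^*$ interior to $K$ are dense in $K$.

\subsection{Arbitrary internal groups}

We begin by showing that difference vectors which are small in $H$ are central in $G_\D$.

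\begin{lemma}\label{lem:small}
There are a point $o\in\D$ and an open neighbourhood $V$ of $0$ in $H$, with $o^*+V\subseteq K$, such that $[v]\in Z^-(W_\D)$ and $[u][v]=[u+v]$ for all $u,v\in L$ with $u^*,v^*\in V$.
\end{lemma}
\pf Choose $o\in\D$ and a symmetric open neighbourhood $V_0$ of $0$ with $o^*+V_0+V_0\subseteq K$. If $u^*,v^*\in V_0$ then $o$, $o+u$, $o+v$ and $o+u+v$ lie in $\D$. Hence $[u][v]=[u+v]=[v][u]$.

By compactness there are finitely many $y_i\in\D$, with $y_i^*$ interior to $K$, such that the sets $y_i^*+V_0$ cover $K$. Choose $V\subseteq V_0$ so that $y_i^*+V\subseteq K$ for all $i$. Let $v^*\in V$. By Lemma~\ref{lem:invert} each $r_{y_i}$ inverts $[v]$. Every $x\in\D$ has the form $y_i+u$ with $u^*\in V_0$. As $[u]$ commutes with $[v]$, the element $r_x=[u]r_{y_i}$ inverts $[v]$. \qed

By the structure theory of locally compact abelian groups \cite{HR}, the set $V$ contains a compact subgroup $C$ such that $H/C$ is a Lie group. If $H$ is itself a Lie group we take $C=0$. Let $\exp\colon\RR^n\to H/C$ be the exponential map, where $n\geq0$. It is a homomorphism and a local homeomorphism. Put
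$$V_\epsilon=\{h\in H\colon h+C=\exp e\mbox{ for some }|e|<\epsilon\}.$$
Fix $\epsilon>0$ so small that $V_\epsilon\subseteq V$ and $\exp$ is injective on the ball of radius $4\epsilon$ about $0$. Define
$$A=\{(v,e)\in L\times\RR^n\colon v^*+C=\exp e\},$$
and for $a=(v,e)\in A$ write $\bar a=v$ and $\ell(a)=e$.

Since $C$ is compact and $\Lambda$ is discrete, $A$ is a discrete subgroup of $\RR^{d+n}$. It is therefore free abelian of finite rank. Since $L^*$ is dense, so is $\ell(A)$. The map $a\mapsto\bar a$ is injective on $A_{4\epsilon}$ and carries $A_\epsilon$ onto $\{v\in L\colon v^*\in V_\epsilon\}$. Lemmas~\ref{lem:extend} and~\ref{lem:small} now give a homomorphism
$$\sigma\colon A\to Z^-(W_\D)\quad\mbox{with}\quad\sigma(a)=[\bar a]\ \mbox{ for }a\in A_\epsilon .$$
It satisfies $\varphi\sigma(a)=\bar a$ for all $a\in A$, because $A_\epsilon$ generates $A$.

Choose $x_1=o,x_2,\dots,x_m\in\D$ such that the sets $x_i^*+V_\epsilon$ cover $K$. Put $\D_i=\{x\in\D\colon x^*\in x_i^*+V_\epsilon\}$. Let $\R$ be the set of $(i,j,k,l)$ such that $\D_i\times\D_j\times\D_k\times\D_l$ contains a parallelogram. The vertices of such a parallelogram are $x_i+\bar a_1$, $x_j+\bar a_2$, $x_k+\bar a_3$, $x_l+\bar a_4$ with $a_t\in A_\epsilon$. The element
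\begin{equation}\label{eq:defect}
a_{ijkl}=-(a_1-a_2+a_3-a_4)
\end{equation}
does not depend on the parallelogram: it is the only element of $A_{4\epsilon}$ lying over $x_i-x_j+x_k-x_l$.

\begin{theorem}\label{thm:general}
For every model set, $W_\D$ is obtained from the free abelian group $A$ by adjoining involutions $\rho_1,\dots,\rho_m$ subject to
$$\rho_ia\rho_i=a^{-1}\quad(a\in A),\qquad \rho_i\rho_j\rho_k\rho_l=a_{ijkl}\quad((i,j,k,l)\in\R).$$
In particular, $G_\D$ is finitely presented and is a central extension of $W(\{1,\dots,m\},\R)^+$ by $\sigma(A)$.
\end{theorem}
\pf Let $E$ be the group so presented. If $x=x_i+\bar a\in\D_i$ with $a\in A_\epsilon$, then $r_x=\sigma(a)r_{x_i}$. By (\ref{eq:four}) and (\ref{eq:defect}), the relation of a parallelogram is therefore equivalent to $r_{x_i}r_{x_j}r_{x_k}r_{x_l}=\sigma(a_{ijkl})$. So $a\mapsto\sigma(a)$, $\rho_i\mapsto r_{x_i}$ defines a homomorphism $E\to W_\D$.

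Conversely, assign the involution $a\rho_i\in E$ to the point $x=x_i+\bar a\in\D_i$. The same calculation shows that the four elements assigned to any parallelogram have product $1$. Applied to $(x,x,x,x)$ with indices $(i,j,j,j)$, this shows that the assignment does not depend on $i$. We obtain a homomorphism $W_\D\to E$.

The composite on $W_\D$ fixes every $r_x$. The composite on $E$ fixes every $\rho_i$. It also fixes every $a\in A_\epsilon$, since $o+\bar a\in\D_1$ and $\sigma(a)=r_{o+\bar a}r_o$. Hence the two maps are mutually inverse. \qed

\subsection{Euclidean internal space}

Let $H=\RR^n$ with $n\geq1$. We can then identify $A$ with $L\cong\Z^{d+n}$. Thus $\sigma$ is a section of $\varphi$, and $H_\D=L$.

Choose $\eta>0$ such that $K$ contains an open ball of radius $\eta$. The relation $|k-k'|<\eta$ generates an equivalence relation on $K$. Its classes $K_1,\dots,K_m$ are finite in number, and we call them the \emph{pieces} of $K$. Each piece is relatively open and is a union of connected components. Define
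$$W_K=W(\{1,\dots,m\},\R_K),$$
where $(i,j,k,l)\in\R_K$ if there is a parallelogram $(x,y,z,w)$ in $\D$ with $(x^*,y^*,z^*,w^*)\in K_i\times K_j\times K_k\times K_l$. If $K$ is open then, by density, this just says that $0\in K_i-K_j+K_k-K_l$. In that case $W_K$ does not depend on the lattice.

\begin{theorem}\label{thm:euclid}
If $H=\RR^n$ then $G_\D\cong L\times W_K^+$, and $\varphi$ is the projection onto $L$. Hence $G_\D\cong H_\D$ if and only if $W_K^+$ is trivial.
\end{theorem}
\pf For $x\in\D$ put $\rho(x)=\sigma(-x)r_x$. This is an involution, and $\rho(x)=\rho(y)$ if and only if $[x-y]=\sigma(x-y)$. The latter holds when $|x^*-y^*|<\epsilon$. So $\rho$ is constant on the points of $\D$ lying over the chosen ball of radius $\eta$. Every $v\in L$ with $|v^*|<\eta$ is a difference of two such points, and hence $[v]=\sigma(v)$. As $\D^*$ is dense in $K$, it follows that $\rho$ takes a single value $\rho_i$ over each piece $K_i$.

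Form $L\rtimes W_K$, with every generator $r_i$ acting as $-1$. By (\ref{eq:four}), sending $r_x$ to $(x,r_i)$ for $x^*\in K_i$ defines a homomorphism $W_\D\to L\rtimes W_K$. Again by (\ref{eq:four}), we have $\rho(x)\rho(y)\rho(z)\rho(w)=1$ for each parallelogram. So $v\mapsto\sigma(v)$, $r_i\mapsto\rho_i$ defines a homomorphism in the other direction.

The first map sends $\sigma(v)$ to $v$ when $|v^*|<\eta$, and therefore always. It follows that the maps are mutually inverse. The even subgroup of $L\rtimes W_K$ is $L\times W_K^+$. \qed

\noindent{\bf Examples}
\begin{description}
\item[{\rm (i)}] Suppose, as in \cite{KL}, that $0\in V\subseteq K\subseteq V+V$ with $V$ open and connected. Then $V$ lies in one piece, say $K_1$. By density each $x\in\D$ is $y+w$ with $y^*,w^*\in V$, and the parallelogram $(x,y,0,w)$ gives $r_i=r_1$, where $x^*\in K_i$. So $W_K^+=1$ and we recover their theorem.
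\item[{\rm (ii)}] If $K$ consists of two small balls far apart then $\R_K$ contains only quadruples which are degenerate, and $G_\D\cong L\times\Z$. This computes the group in the example following \cite[Theorem~2.4.7]{KL}, when the set used there is a ball.
\end{description}

\subsection{Connected acceptance domains}

For connected domains the group is always abelian, and simple connectivity of $H$ can be replaced by an exact condition. The role of the fundamental group here parallels that in Swan's extension of Macbeath's theorem \cite{Swan}.

\begin{theorem}
Let $K$ be connected.
\begin{description}
\item[{\rm (i)}] For any $H$, the group $G_\D=\sigma(A)$ is abelian.
\item[{\rm (ii)}] Suppose that $H$ is a connected Lie group and $K$ is open. Let $N$ be the image of $\pi_1(K-K)$ in $\pi_1(H)$. Then $\ker\varphi\cong\pi_1(H)/N$. Hence $G_\D\cong H_\D$ if and only if $N=\pi_1(H)$.
\end{description}
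\end{theorem}
\pf (i) We use the notation of Theorem~\ref{thm:general}. If $x_i^*+V_\epsilon$ and $x_j^*+V_\epsilon$ meet in $K$, then by density $\D_i$ meets $\D_j$, and so $r_{x_i}r_{x_j}\in\sigma(A)$. By connectedness this holds for all $i$ and $j$.

(ii) Identify $\pi_1(H)$ with $\ker\exp$, which is also the kernel of the epimorphism $A\to L$. It suffices to prove that $\ker\sigma=N$. Let $Y$ be the component of $\exp^{-1}(K-K)$ containing $0$. It covers $K-K$ with deck group $N$.

Given $e\in Y$, by density there are $y\in\D$ and a neighbourhood $U$ of $e$, of diameter less than $\epsilon$, such that $y^*+\exp U\subseteq K$. If $\ell(a),\ell(b)\in U$ then $y+\bar a,y+\bar b\in\D$, so $[\bar a]=\sigma(a-b)[\bar b]$. Thus $\sigma(-a)[\bar a]$ is constant over $U$. As $Y$ is connected and $\ell(A)$ is dense, $\sigma(a)=[\bar a]$ whenever $\ell(a)\in Y$. In particular $\sigma(N)=1$.

For $h\in K-K$ let $s(h)\in\RR^n/N$ be the class of any lift of $h$ to $Y$. The function $s(k-k')+s(k'-k'')-s(k-k'')$ is continuous on $K^3$, takes values in the discrete group $\pi_1(H)/N$, and vanishes on the diagonal. It therefore vanishes identically. So $[v]\mapsto(v,s(v^*))$ defines a homomorphism $G_\D\to A/N$. Its composite with $\sigma$ agrees with the quotient map on $A_\epsilon$, and hence on $A$. Thus $\ker\sigma\subseteq N$. \qed

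For instance, let $\alpha$ be irrational and let $\D$ be the set of integers $x$ such that $x\alpha$ lies in a given open arc of $\RR/\Z$. Then $G_\D\cong\Z^2$ if the arc has length at most $\frac12$, and $G_\D\cong\Z$ otherwise.

\section{Lagarias' hierarchy}

Recall that a \emph{Delone set} is one which is uniformly discrete and relatively dense. A Delone set $\D$ has \emph{finite local complexity} if $\D-\D$ meets every ball in a finite set. It is a \emph{Meyer set} if $\D-\D$ is uniformly discrete. It is \emph{repetitive} if $\{v\colon\Pi+v\subseteq\D\}$ is relatively dense for every finite $\Pi\subseteq\D$.

\subsection{Finite presentability}

The first assertion of the following lemma is essentially \cite[Theorem~3.2.1]{KL}.

\begin{lemma}\label{lem:balls}
Let $\D$ be a Delone set of finite local complexity. Then there is a finite set $\Pi\subseteq\D$ such that the $r_x$ with $x\in\Pi$ generate $W_\D$. If $W_\D$ is finitely presented, then $W_{\D\cap B}\to W_\D$ is an isomorphism for all sufficiently large balls $B$ centred at $0$.
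\end{lemma}
\pf Suppose that every closed ball of radius $R$ meets $\D$. For each $x\in\D$ with $|x|>2R$ there is $y\in\D$ with $|y|\le|x|-R$ and $|x-y|\le3R$. Choose a finite $\Pi\subseteq\D$ containing all points of $\D$ of norm at most $2R$, and such that $\Pi-\Pi$ contains all elements of $\D-\D$ of norm at most $3R$. Since $r_x=[x-y]r_y$, induction shows that $\Pi$ generates $W_\D$. It equally generates $W_{\D\cap B}$ for every ball $B\supseteq\Pi$ centred at $0$.

Now $W_\D$ is the direct limit of the groups $W_{\D\cap B}$. So the corresponding normal subgroups of the free group on $\Pi$ increase to the one defining $W_\D$. If that is finitely normally generated, the chain stabilises. \qed

\begin{lemma}\label{lem:cosets}
Suppose that $G_\D$ has a finitely generated abelian subgroup $Z$ such that the $r_x$ lie in finitely many cosets $Zr$. Then $G_\D$ is finitely presented.
\end{lemma}
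\pf Let the distinct cosets be $Zr_{x_1},\dots,Zr_{x_m}$, and write $r_x=z_xr_{x_{i(x)}}$. Let $F$ be the free product of $Z$ with groups $\langle\rho_1\rangle,\dots,\langle\rho_m\rangle$ of order two, and put $s_x=z_x\rho_{i(x)}\in F$. Impose on $F$:
\begin{description}
\item[{\rm (a)}] finitely many relations, valid in $W_\D$, expressing generators of $Z$ as words in the $s_x$;
\item[{\rm (b)}] the relations $s_x^2=1$;
\item[{\rm (c)}] the relations $s_xs_y^{-1}=s_{y'}s_{x'}^{-1}$, for all parallelograms $(x,y,x',y')$.
\end{description}
The map $r_x\mapsto s_x$ sends $W_\D$ onto the quotient and has a left inverse. So the quotient is $W_\D$.

The relations (b) and (c) can be written as
$$z_x\rho_iz_x=\rho_i\qquad\mbox{and}\qquad(z_{y'}^{-1}z_x)\,\rho_i\rho_j\,(z_y^{-1}z_{x'})=\rho_l\rho_k .$$
Each has the form $u\gamma v=\gamma'$, where $(u,v)\in Z\times Z$ and $(\gamma,\gamma')$ belongs to a finite set. Fix $(\gamma,\gamma')$. In any quotient of $F$, the pairs $(u,v)$ satisfying this equation form a coset of a subgroup of $Z\times Z$, if there are any. All subgroups of $Z\times Z$ are finitely generated. Hence finitely many of the relations imply the rest. \qed

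\begin{lemma}\label{lem:returns}
Let $\D$ be a repetitive Delone set of finite local complexity. Then it contains a Delone set $P$ such that the $[v]$ with $v\in P-P$ generate a finitely generated subgroup $Z$ of $Z^-(W_\D)$.
\end{lemma}
\pf Take $\Pi$ from Lemma~\ref{lem:balls}, choose $o\in\Pi$, and let $P=\{o+v\colon\Pi+v\subseteq\D\}$. If $\Pi+v\subseteq\D$ then, by Lemma~\ref{lem:invert}, every $r_x$ with $x\in\Pi$ inverts $[v]$. So $[v]\in Z^-(W_\D)$. These elements generate $Z$. As $Z$ is the image of $G_P$, it is finitely generated by Lemma~\ref{lem:balls} applied to $P$. \qed

\begin{theorem}\label{thm:fp}
If $\D$ is a Meyer set, or a repetitive Delone set of finite local complexity, then $G_\D$ is finitely presented.
\end{theorem}
\pf In the repetitive case take $P$ and $Z$ from Lemma~\ref{lem:returns}, and fix $o\in P$. Each $x\in\D$ lies within a bounded distance of some $p\in P$, and
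$$r_x=[x-p][p-o]r_o\in Z[x-p]r_o$$
because $Z$ is central in $G_\D$. There are finitely many possibilities for $x-p$, so Lemma~\ref{lem:cosets} applies.

Now let $\D$ be a Meyer set. Its hull is compact and so contains a minimal subset. Any member $\D'$ of this subset is a repetitive Delone set, each finite subset of which has a translate in $\D$; see \cite[Chapter~5]{BaakeGrimm}. Thus $\D'-\D'\subseteq\D-\D$, and $[v]\mapsto[v]$ defines a homomorphism $G_{\D'}\to G_\D$. Applying Lemma~\ref{lem:returns} to $\D'$, we obtain a relatively dense set $P$ with $P-P\subseteq\D-\D$, such that the $[v]$ with $v\in P-P$ generate a finitely generated abelian subgroup $Z$ of $G_\D$.

Suppose that the cosets $Zr_{x_1},\dots,Zr_{x_m}$ are distinct. Then $x_i-x_j\notin P-P$ for $i\neq j$, so the sets $x_i+P$ are disjoint. Each of them meets a fixed ball whose radius depends only on $P$. They all lie in $\D+P$. This set is uniformly discrete, because a difference of two of its points is a difference of two elements of $\D-\D$. Hence $m$ is bounded, and Lemma~\ref{lem:cosets} applies again. \qed

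\subsection{Separating the levels}

By \cite[Theorem~3.2.1]{KL}, finite local complexity implies that $G_\D$ is finitely generated, and this implies that $H_\D$ is finitely generated. Parts (i) and (ii) below show that neither implication reverses, which answers the question raised there. Part (iii) shows that Theorem~\ref{thm:fp} does not extend to the next level of the hierarchy.

\begin{theorem}
For every $d\geq1$ there are Delone sets in $\RR^d$ of each of the following kinds.
\begin{description}
\item[{\rm (i)}] $H_\D$ is finitely generated but $G_\D$ is not.
\item[{\rm (ii)}] $G_\D$ is finitely generated but $\D$ does not have finite local complexity.
\item[{\rm (iii)}] $\D$ has finite local complexity but $G_\D$ is not finitely presented.
\end{description}
\end{theorem}
\pf (i) Enumerate $\Z^d$ as $m_1,m_2,\dots$. Choose $x_t\in(\Z+\sqrt2\,\Z)^d$ within $\frac14$ of $m_t$, avoiding the finitely many points $x_i-x_j+x_k$ and $\frac12(x_i+x_j)$ with $i,j,k<t$. All parallelograms in $\D=\{x_t\colon t\geq1\}$ are degenerate. So $W_\D$ is a free product of infinitely many groups of order two.

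(ii) Let $\alpha\in(0,1)$ be an irrational number with no three equal consecutive binary digits. Put $\D=\Z^d\cup\{2^t\alpha e_1\colon t\geq0\}$, where $e_1,\dots,e_d$ is the standard basis. The fractional parts of the numbers $2^t\alpha$ are distinct and lie in $[\frac18,\frac78]$. So $\D$ is a Delone set without finite local complexity. Since $[2v]=[v]^2$ whenever $0,v,2v\in\D$, the group $G_\D$ is generated by $[e_1],\dots,[e_d]$ and $[\alpha e_1]$.

(iii) As $W_\D$ is a retract of $W_{\D\times\Z^{d-1}}$, we may assume that $d=1$. We use the group
$$B=\langle\,a_1,a_2,a_3,a_4\mid a_1^ja_2^{-j}a_3^ja_4^{-j}=1\ \ (j\in\Z)\,\rangle .$$
By \cite{DicksLeary} this is the kernel of the map $F_2\times F_2\to\Z$ sending all four free generators to $1$, and it is not finitely presented \cite{BestvinaBrady}. Let $\widehat B=B\rtimes\langle\theta\rangle$, where the involution $\theta$ inverts each $a_i$.

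Choose $v_1,v_2,v_3\in(0,\frac16)$ such that $1,v_1,v_2,v_3$ are linearly independent over $\Q$, and put $v_4=v_1-v_2+v_3$. Let $Y$ be the union of the four rays $\{0,v_i,2v_i,\dots\}$. The only rational relations between the $v_i$ are the multiples of $v_1-v_2+v_3-v_4=0$. So a parallelogram in $Y$ is degenerate, or lies in one ray, or is $(jv_1,jv_2,jv_3,jv_4)$ up to cyclic permutation and reversal. In each case the corresponding relation holds in $\widehat B$ if $jv_i$ is sent to $a_i^j\theta$.

Define a walk $\gamma\colon\Z\to Y$ as follows. It rests at $0$ for $t\le0$. Then, for $j=1,2,\dots$ in turn, it moves one step at a time out to $jv_1$ and back, and does the same for $jv_2$, $jv_4$ and $jv_3$, in that order. Put $\D=\{t+\gamma(t)\colon t\in\Z\}$. Its gaps are $1$ and $1\pm v_i$, so it is a Delone set of finite local complexity. By independence, the map $t+\gamma(t)\mapsto\gamma(t)$ preserves parallelograms. It therefore induces an epimorphism $W_\D\to\widehat B$, which kills $[1]$ and the four elements $[1+v_i][1-v_i]$.

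In the quotient of $W_\D$ by these five elements we have $r_{t+\gamma(t)}=[1+v_i]^jr_0$ whenever $\gamma(t)=jv_i$. In particular $r_0$ inverts each $[1+v_i]$. The four tips reached at stage $j$ are reached at equally spaced times, so they give a parallelogram in $\D$. Its relation is the $j$th relation of $B$, with $[1+v_i]$ in place of $a_i$, and conjugation by $r_0$ gives the relation for $-j$. Hence the quotient is $\widehat B$. If $W_\D$ were finitely presented then $\widehat B$ and $B$ would be too. \qed

\section{The groups which occur}

\subsection{A coding lemma}

We must turn an abstract presentation into a set with just the right parallelograms. Each generator will be represented by several points. These are tied together by repeated halving: if $r_{b+u}=r_b$, then the parallelogram $(b+2u,b+u,b,b+u)$ forces $r_{b+2u}=r_b$.

For a real number $y$, let $\operatorname{tr}(y)$ denote $y$ rounded towards zero. For an integer $u$ put $u'=\operatorname{tr}(u/2)$. Then $|u-2u'|\le1$, and $|u'|<|u|$ unless $u=0$.

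\begin{lemma}\label{lem:code}
Let $I$ be finite, $\R\subseteq I^4$ and $T\geq1$. There are a positive integer $M$, finite sets $S_i\subseteq\Z$ and points $b_i\in S_i$, for $i\in I$, with the following properties.
\begin{description}
\item[{\rm (1)}] $b_i+M\in S_i$, and $b_i+u\in S_i$ implies $b_i+u'\in S_i$.
\item[{\rm (2)}] If $(i,j,k,l)\in\R$ then $0\in S_i-S_j+S_k-S_l$.
\item[{\rm (3)}] If $(i,j,k,l)\notin\overline\R$ then every element of $S_i-S_j+S_k-S_l$ has distance greater than $T$ from $M\Z$.
\end{description}
\end{lemma}
\pf Choose real numbers $h_i$ for $i\in I$, and $p_{q,1},p_{q,2},p_{q,3}$ for $q\in\R$, which together with $1$ are linearly independent over $\Q$. Define $p_{q,4}$ by
\begin{equation}\label{eq:slot}
p_{q,1}-p_{q,2}+p_{q,3}-p_{q,4}=0 .
\end{equation}
Give $h_i$ the colour $i$, and give $p_{q,s}$ the colour $q_s$, the $s$th entry of $q$. Let $X_i$ be the compact set consisting of $h_i$ and the points
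$$h_i+2^{-t}\qquad\mbox{and}\qquad h_i+2^{-t}(p-h_i),$$
where $t=0,1,2,\dots$ and $p$ runs through the $p_{q,s}$ of colour $i$.

We claim that if $y_1-y_2+y_3-y_4\in\Q$ with $y_s\in X_{i_s}$, then $(i_1,i_2,i_3,i_4)\in\overline\R$. Modulo $\Q$, each $y_s$ is a rational convex combination of $h_{i_s}$ and at most one $p$ of colour $i_s$. Regard the $h$'s and $p$'s as formal symbols. By independence, the alternating sum of the four combinations is a linear combination of the left-hand sides of (\ref{eq:slot}), with coefficients $c_q$ say.

Suppose that all $c_q$ vanish. Replacing each symbol by its colour shows that the multisets $\{i_1,i_3\}$ and $\{i_2,i_4\}$ agree, so the quadruple is degenerate. Suppose instead that some $c_q\neq0$. Then each of $p_{q,1},\dots,p_{q,4}$ occurs in exactly one $y_s$. Comparing signs, $p_{q,1}$ and $p_{q,3}$ occur either in $y_1$ and $y_3$ or in $y_2$ and $y_4$. So the quadruple is obtained from $q$ by cyclic permutations and reversal. This proves the claim.

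By compactness there is $\delta>0$ such that $X_i-X_j+X_k-X_l$ has distance greater than $\delta$ from $\Z$ whenever $(i,j,k,l)\notin\overline\R$. This persists under small changes of the $h$'s and $p$'s. We may therefore make them all rational, retaining (\ref{eq:slot}). Choose a common denominator $M$ with $M\delta>T+4$, and put
$$b_i=Mh_i,\qquad S_i=\{b_i+\operatorname{tr}(M(y-h_i))\colon y\in X_i\}.$$
Property (1) holds because $\operatorname{tr}(\operatorname{tr}(y)/2)=\operatorname{tr}(y/2)$. Property (2) holds because $Mp_{q,s}\in S_{q_s}$. Property (3) holds because rounding moves each point by less than $1$. \qed

Properties (1)--(3) can be checked in finitely many steps. So suitable sets can be found effectively, by search.

\subsection{Euclidean internal space}

For a finite non-empty set $S\subseteq\Z$, let $K(S)\subseteq\RR^n$ be the union of the cubes $ae_1+[-\frac13,\frac13]^n$ with $a\in S$.

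\begin{theorem}\label{thm:realise}
Fix a cut-and-projection scheme with $H=\RR^n$, where $n\geq1$. The universal groups of its model sets are exactly the groups $\Z^{d+n}\times W^+$ with $W$ quadrilateral. Each arises from an acceptance domain $K(S)$, where $S$ can be computed from a quadrilateral presentation of $W$.
\end{theorem}
\pf One direction is Theorem~\ref{thm:euclid}. For the other, let $W=W(I,\R)$. Apply Lemma~\ref{lem:code} with $T=1$, and put $S=\bigcup S_i$ and $K=K(S)$. With $\eta=\frac14$ the pieces of $K$ are the cubes, which we index by $S$. By density of $L^*$, we have $(a_1,a_2,a_3,a_4)\in\R_K$ if and only if $|a_1-a_2+a_3-a_4|\le1$. Write $\rho_a$ for the generators of $W_K$. We show that $W_K\cong W$.

Send $\rho_a$ to $r_i$ when $a\in S_i$. By (3) this respects the relations. It is well defined, for if $a\in S_i\cap S_j$ then (3) gives $(i,j,j,j)\in\overline\R$, and so $r_i=r_j$.

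Conversely, let $b_i+u\in S_i$. By (1), the quadruple $(b_i+u,b_i+u',b_i,b_i+u')$ belongs to $\R_K$. Hence $\rho_{b_i+u}=\rho_{b_i+u'}\rho_{b_i}\rho_{b_i+u'}$, and induction on $|u|$ gives $\rho_a=\rho_{b_i}$ for all $a\in S_i$. By (2), the map $r_i\mapsto\rho_{b_i}$ now defines a homomorphism, which is inverse to the first. \qed

Combining this with Proposition~\ref{prop:wild} gives the following.

\begin{corollary}
Fix a cut-and-projection scheme with $H=\RR^n$, where $n\geq1$.
\begin{description}
\item[{\rm (i)}] For some $S$, the universal group of the model set with acceptance domain $K(S)$ contains every finitely presented group. In particular, its word problem is unsolvable.
\item[{\rm (ii)}] No algorithm decides, given $S$, whether the model set with acceptance domain $K(S)$ satisfies $G_\D\cong H_\D$. \qed
\end{description}
\end{corollary}

These phenomena thus occur already in the scheme of the Fibonacci chain, for finite unions of intervals with rational endpoints.

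\subsection{Arbitrary internal groups}

When $H$ is not Euclidean the central subgroup $\sigma(A)$ need not split off. The general answer is as follows.

\begin{theorem}\label{thm:classify}
Let $d\geq1$. The following conditions on a group $G$ are equivalent.
\begin{description}
\item[{\rm (a)}] $G\cong G_\D$ for a model set $\D\subseteq\RR^d$.
\item[{\rm (b)}] $G\cong G_\D$ for a repetitive Delone set $\D\subseteq\RR^d$ of finite local complexity.
\item[{\rm (c)}] $G\cong G_\D$ for a non-empty set $\D\subseteq\Z^d$ invariant under a subgroup of finite index.
\item[{\rm (d)}] $G\cong W^+$ for a quadrilateral group $W=W(I,\R)$ having $d$ elements $z_s=r_{i_s}r_{j_s}$ which are central in $W^+$ and linearly independent in $H_1(W^+;\Q)$.
\end{description}
\end{theorem}
\pf Clearly (c) implies (b). It also implies (a): take for $H$ the profinite completion of $\Z^d$, for $\Lambda$ the diagonal copy of $\Z^d$, and for $K$ the closure of $\D$, which is compact and open.

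Assume (a) or (b). By Theorem~\ref{thm:fp} and Lemma~\ref{lem:balls}, $W_\D$ is the quadrilateral group $W_{\D\cap B}$ for all large $B$. By Lemma~\ref{lem:small} or Lemma~\ref{lem:returns}, $[v]$ is central in $G_\D$ for a relatively dense set of vectors $v$. Choose among them a basis $v_1,\dots,v_d$ of $\RR^d$, and take $B$ so large that each $v_s$ is a difference of points of $\D\cap B$. The elements $z_s=[v_s]$ are independent, as we see by applying $\varphi$. This proves (d).

It remains to show that (d) implies (c). Each $z_s$ is central in $W^+$ and inverted by $r_{i_s}$, so it lies in $Z^-(W)$. There is a homomorphism $\mu\colon W^+\to\Q^d$ with $\mu(z_s)=e_s$. For $m\in\Z^d$ write $z^m=\prod z_s^{m_s}$. These elements form a normal subgroup $Z$ of $W$ on which $\mu$ is injective. Fix $i_0\in I$ and put $p_i=\mu(r_ir_{i_0})$, so that $\mu(r_ir_j)=p_i-p_j$.

Let $\R'$ consist of $\R$ and the quadruples $(i_s,j_s,j_s,j_s)$. Then $W(I,\R')=W/Z$. Apply Lemma~\ref{lem:code} to $\R'$, with $T=4+4\max|p_i|$, and define
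$$B_i=(S_i+\{-1,0,1\}+M\Z)\times\Z^{d-1},\qquad\D=\bigcup_{i\in I}(p_i+B_i).$$
After rescaling, $\D$ is a set as in (c). We prove that $W_\D\cong W$.

Assign to the point $p_i+m$, where $m\in B_i$, the involution $z^mr_i$. Suppose that four points form a parallelogram. By (3) and the choice of $T$, their indices form a quadruple in $\overline{\R'}$. By (\ref{eq:four}), the product of the four involutions then lies in $Z$. Its image under $\mu$ is the alternating sum of the points, which is $0$. So the product is $1$. As in the proof of Theorem~\ref{thm:general}, this also shows that the assignment is well defined. We obtain a homomorphism $\Phi\colon W_\D\to W$.

For the inverse, put $\zeta_s=[e_s]$, so that $\Phi(\zeta_s)=z_s$. For every $x\in\D$ one of $x\pm e_s$ lies in $\D$. Hence $\zeta_s\in Z^-(W_\D)$ by Lemma~\ref{lem:invert}. For $m\in B_i$ define the involution $\rho_i(m)=\zeta^{-m}r_{p_i+m}$. We claim that it does not depend on $m$.

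It is unchanged by a step $\pm e_s$ within $B_i$. So it depends only on the first coordinate $a$ of $m$, and we write it as $\rho_i(a)$. By (\ref{eq:four}), its values on any parallelogram in $B_i$ have product $1$. If $b_i+u\in S_i$ then $b_i+2u'$ is at most one step from $b_i+u$, and so
$$\rho_i(b_i+u)=\rho_i(b_i+2u')=\rho_i(b_i+u')\rho_i(b_i)\rho_i(b_i+u').$$
By induction on $|u|$, the function $\rho_i$ is constant on $S_i$. In particular $\rho_i(b_i+M)=\rho_i(b_i)$. The parallelogram $(a+M,a,b_i,b_i+M)$ now gives $\rho_i(a+M)=\rho_i(a)$ for all $a$. This proves the claim, and we denote the common value by $\rho_i$.

By (\ref{eq:four}), a parallelogram in $\D$ with indices $(i,j,k,l)$ yields
$$\rho_i\rho_j\rho_k\rho_l=\zeta^{\,p_i-p_j+p_k-p_l}.$$
If $(i,j,k,l)\in\R$ then $p_i-p_j+p_k-p_l=0$, and (2) provides such a parallelogram. So $\Psi(r_i)=\rho_i$ defines a homomorphism $W\to W_\D$. For the quadruple $(i_s,j_s,j_s,j_s)$ the alternating sum of the $p$'s is $e_s$. We obtain a parallelogram by taking the four points provided by (2) and moving the second by $e_s$. Hence $\Psi(z_s)=\rho_{i_s}\rho_{j_s}=\zeta_s$. It follows that $\Psi\Phi(r_{p_i+m})=\zeta^m\rho_i=r_{p_i+m}$ and $\Phi\Psi(r_i)=r_i$, as required. \qed

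\noindent{\bf Remark} Meyer sets in general give a larger class of groups. For $\D=\Z\cup\{\sqrt2\}$ the group $G_\D$ is free of rank two, and so has trivial centre. These groups are finitely presented by Theorem~\ref{thm:fp}, but we have not characterised them.

\begin{thebibliography}{99}

\bibitem{BaakeGrimm} M.~Baake, U.~Grimm, {\em Aperiodic Order, Vol.~1}, Cambridge University Press, 2013.

\bibitem{BDM} G.~Baumslag, E.~Dyer, C.~F.~Miller III, On the integral homology of finitely presented groups, {\em Topology} {\bf 22} (1983), 27--46.

\bibitem{BestvinaBrady} M.~Bestvina, N.~Brady, Morse theory and finiteness properties of groups, {\em Invent. Math.} {\bf 129} (1997), 445--470.

\bibitem{Bridson} M.~R.~Bridson, The homology of groups, profinite completions, and echoes of Gilbert Baumslag, in {\em Elementary Theory of Groups and Group Rings, and Related Topics}, De Gruyter, 2020, 11--28.

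\bibitem{DicksLeary} W.~Dicks, I.~J.~Leary, Presentations for subgroups of Artin groups, {\em Proc. Amer. Math. Soc.} {\bf 127} (1999), 343--348.

\bibitem{HR} E.~Hewitt, K.~A.~Ross, {\em Abstract Harmonic Analysis, Vol.~I}, Springer, 1963.

\bibitem{KL} J.~Kellendonk, M.~V.~Lawson, Universal groups for point-sets and tilings, {\em J. Algebra} {\bf 276} (2004), 462--492. Results are numbered as in arXiv:math/0209250.

\bibitem{KonyaginLev} S.~V.~Konyagin, V.~F.~Lev, Combinatorics and linear algebra of Freiman's isomorphism, {\em Mathematika} {\bf 47} (2000), 39--51.

\bibitem{Lagarias} J.~C.~Lagarias, Geometric models for quasicrystals I. Delone sets of finite type, {\em Discrete Comput. Geom.} {\bf 21} (1999), 161--191.

\bibitem{Macbeath} A.~M.~Macbeath, Groups of homeomorphisms of a simply connected space, {\em Ann. of Math.} {\bf 79} (1964), 473--488.

\bibitem{Moody} R.~V.~Moody, Meyer sets and their duals, in {\em The Mathematics of Long-Range Aperiodic Order}, Kluwer, 1997, 403--441.

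\bibitem{Rabin} M.~O.~Rabin, Recursive unsolvability of group theoretic problems, {\em Ann. of Math.} {\bf 67} (1958), 172--194.

\bibitem{Simon} J.~Simon, Wirtinger approximations and the knot groups of $F^n$ in $S^{n+2}$, {\em Pacific J. Math.} {\bf 90} (1980), 177--190.

\bibitem{Swan} R.~G.~Swan, Generators and relations for certain special linear groups, {\em Adv. Math.} {\bf 6} (1971), 1--77.

\bibitem{TaoVu} T.~Tao, V.~Vu, {\em Additive Combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
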